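# The shortest paper bands with many twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_n$ be the infimal aspect ratio of a smooth embedded paper band with $n$ half-twists. We prove that $\lambda_n\le 2\sqrt3$ for all even $n$ and $\lambda_n\le 2+\sqrt3$ for all odd $n$, and that equality holds for all sufficiently large $n$. This determines the optimal constant in a theorem of Hennessey. It also disproves the conjecture of Neinhaus and Schwartz that the optimal constant for Möbius bands is $3\sqrt3$.

## 1. Introduction

A *paper band* of aspect ratio $\lambda$ is a $C^\infty$ isometric embedding in $\mathbb R^3$ of the flat annulus or Möbius band
$$\big(\mathbb R\times[-\tfrac12,\tfrac12]\big)\big/\big((x,y)\sim(x+\lambda,\pm y)\big).$$
Following [H], a Möbius band has *$n$ half-twists* ($n$ odd) if its boundary and centerline have linking number $\pm n$. An annulus has $n$ half-twists ($n$ even) if one boundary component and the centerline have linking number $\pm n/2$. Let $\lambda_n$ be the infimum of the aspect ratios of such bands.

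**Previous results.** Schwartz [S] proved $\lambda_1=\sqrt3$, Montgomery and Schwartz [MS] proved $\lambda_2=2$, and Brown and Schwartz [BS] proved $\lambda_3\le3$.

Hennessey [H] proved that $\lambda_n<8$ for all $n$ and asked for the value of $\limsup\lambda_n$. (His bound is quoted as $6$ in [S] and [MS].) For odd $n$, Neinhaus improved the bound to $3\sqrt3\approx5.196$, and he and Schwartz conjectured that this constant is optimal [S, §3.4]. Denne and Patterson [DP] gave a written proof of the bound $3\sqrt3$. They also showed $\lambda_5\le5$ and $\lambda_6\le4$.

To my knowledge, the best lower bounds for large $n$ were $\sqrt3$ for odd $n$ and $2$ for even $n$, from [S] and [MS].

**New results.** Put
$$\Lambda_n=\begin{cases}2\sqrt3\approx3.464,& n\text{ even},\\ 2+\sqrt3\approx3.732,& n\text{ odd}.\end{cases}$$

**Theorem.**

**(A)** For every $n\ge1$ and $\varepsilon>0$, there is a paper band with $n$ half-twists, unknotted centerline, and aspect ratio less than $\Lambda_n+\varepsilon$.

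**(B)** For every $n\ge1$, we have $\lambda_n\ge\Lambda_n-130\,n^{-1/3}$.

**(C)** There is an $N$ such that every paper band with $n\ge N$ half-twists has aspect ratio greater than $\Lambda_n$. Hence $\lambda_n=\Lambda_n$ for all $n\ge N$.

Parts (A) and (B) already answer Hennessey's question:
$$\sup_n\lambda_n=\limsup_{n\to\infty}\lambda_n=2+\sqrt3 .$$
The lower bounds allow knotted centerlines. The cases $n\le3$ show that (C) needs some restriction on $n$. Our proof gives no explicit value of $N$.

The construction uses Hennessey's idea of coiling the band around a thin pleated piece, which escapes through the end of the coil. We replace his parallel pleats by two fans and close the band more efficiently. The lower bounds study pairs of rulings, as in [S]. Their main point is that many twists force the diameter of the band to be nearly $2$ or more.

## 2. The construction

### 2.1 Smoothing a flat folding

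A *flat folding* of a flat band $M$ is a continuous map $\varphi:M\to\mathbb R^2$ of the following kind. Finitely many pairwise disjoint straight *creases* run across $M$ and cut it into at least three closed *faces*. The map $\varphi$ is an isometry on each face and folds along each crease.

A *layering* assigns distinct heights to the faces so that the following holds.

$(*)$ If a crease joins faces of heights $z<z'$, then its image is disjoint from the image of every face whose height lies in $(z,z')$.

The next lemma uses a version of the pseudofolds of Halpern and Weaver [HW] that needs no extra paper.

**Lemma 1.** Given a layered flat folding, $M$ has a smooth isometric embedding in $\mathbb R^3$. It is isotopic to an embedding $(\varphi,\zeta)$, where $\zeta$ is a fixed positive multiple of the face height outside arbitrarily thin collars of the creases, and is strictly monotone across each collar.

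*Proof.* Fix a smooth odd function $\theta$ that increases strictly on $[-1,1]$ and equals $\pi/2$ on $[1,\infty)$. Put $\kappa=\int\cos\theta>0$, and let $\delta>0$ be small.

Near a crease there are Euclidean coordinates $(\xi,\tau)$ on $M$ in which $\varphi=o+\xi e+|\tau|\nu$, with $e,\nu$ orthonormal. Choose them so that the lower face, of height $z$, is $\tau\le 0$ and the upper face, of height $z'$, is $\tau\ge0$. Put $d=\delta(z'-z)/\kappa$, and define $g,\zeta$ by
$$g'=\sin\theta(\tau/d),\qquad \zeta'=\cos\theta(\tau/d),\qquad g(-d)=d,\qquad \zeta(-d)=\delta z .$$
Then $g=|\tau|$ for $|\tau|\ge d$, and $\zeta$ increases strictly from $\delta z$ to $\delta z'$ on $[-d,d]$.

Map the collar $|\tau|<d$ by $(o+\xi e+g(\tau)\nu,\ \zeta(\tau))$. Map the rest of each face by $(\varphi,\ \delta\cdot\text{height})$. For small $\delta$ this is a smooth isometric immersion of $M$, and its horizontal part is within $O(\delta)$ of $\varphi$.

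The map is injective on each collar and on each remaining piece of a face. Two different pieces can share a height in only two ways.

- One is a collar, and the other lies in a face of intermediate height. Then the crease and the face have disjoint $\varphi$-images by $(*)$.
- Both are collars, and their open height intervals overlap. The intervals are different, so an endpoint of one lies inside the other. By $(*)$, the two creases have disjoint $\varphi$-images.

These images are compact, so the map is injective for small $\delta$. The same argument applies while we deform $g$ linearly to $|\tau|$, which gives the isotopy. ∎

### 2.2 The folding

Fix an integer $k\ge0$, a number $\ell>1$ close to $1$, and a small $\sigma>0$. Put
$$h=\sqrt{4\ell^2-1},\qquad A=(-\ell,0),\qquad B=(\ell,0),$$
$$I_-=[-\ell,1-\ell]\times\{0\},\qquad I_+=[\ell-1,\ell]\times\{0\}.$$
The unit segments $I_-$ and $I_+$ lie in $x<0$ and $x>0$ respectively. We fold three rectangles of width $1$.

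**The pleats, from $I_-$ to $I_+$.** Take a $1\times h$ rectangle and send a diagonal isometrically to $AB$. Let $\alpha$ be the angle between the diagonal and the short sides.

In the triangle containing the short side at $A$, divide the angle $\alpha$ at $A$ into $2m$ equal angles. Fold back and forth along the dividing rays, like a fan, into the wedge at $A$ of opening $\alpha/2m$ just above $AB$. Since $2m$ is even, the short side lands on $I_-$. Fold the other triangle in the same way about $B$, again into $y\ge0$. Its short side lands on $I_+$.

Call the faces $V_1,\dots,V_{4m}$, in order from $I_-$ to $I_+$. Take $m$ so large that they all lie in $0\le y<\sigma$.

**The coil, from $I_+$ to $I_+$.** Put $y_0=y_{2k+2}=0$, and $y_j=(-1)^{j-1}j\sigma$ for $1\le j\le2k+1$. Take a rectangle of length $(2k+1)(2k+2)\sigma$. Fold it along creases parallel to its ends into faces $W_0,\dots,W_{2k+1}$, where $W_j$ lies over $\ell-1\le x\le\ell$ and runs from $y=y_j$ to $y=y_{j+1}$.

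**The return, from $I_+$ to $I_-$.** There are two versions.

- *Möbius band.* Take the rectangle $[-\ell,\ell]\times[0,1]$. Fold its two upper corners down along the $45^\circ$ lines through $A$ and $B$.
- *Annulus.* Lay a $1\times h$ rectangle flat with diagonal $AB$, so that its short side at $A$ points into $y>0$. At each of $A$ and $B$, fold the corner over along the bisector of the angle between the short side and the diagonal.

In both versions the short sides land on $I_-$ and $I_+$. There is a central face $U_0$, a flap $U_-$ in $\{x<0,\ y\ge0\}$, and a flap $U_+$ in $\{x>0\}$. The flap $U_+$ lies in $y\ge0$ in the first version and in $y\le0$ in the second.

Glue the three rectangles end to end, matching the images of their ends. A long edge of the pleated rectangle joins $A$ to $(\ell-1,0)$. The long edge of the return that ends at $A$ starts at $B$ in the first version and at $(\ell-1,0)$ in the second. So we obtain a Möbius band and an annulus, respectively.

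Every junction is a crease, with one exception. In the annulus, $W_{2k+1}$ continues into $U_+$ without folding, and we count these two as one face.

Creases meet only on the boundary. We trim a very thin strip from the boundary to make them disjoint. As $\ell\to1$, $\sigma\to0$ and the trimmed width tends to $0$, the aspect ratio tends to $\sqrt3+2$ for the Möbius band and to $2\sqrt3$ for the annulus.

Order the faces from bottom to top as follows:
$$U_0,\ U_-,\ U_+,\ W_{2k+1},W_{2k-1},\dots,W_1,\ V_1,V_2,\dots,V_{4m},\ W_0,W_2,\dots,W_{2k}.$$
Condition $(*)$ needs checking only for creases between nonconsecutive faces of this list.

- The crease $U_0|U_+$ lies in $x>0$. The intermediate face $U_-$ lies in $x<0$.
- The crease $U_-|V_1$ lies in $x<0$. All intermediate faces lie in $x>0$.
- The crease $W_{j-1}|W_j$ lies in $|y|=j\sigma$. The intermediate faces are the pleats and the $W_i$ with $i\le j-2$, and they lie in $|y|<j\sigma$.

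Lemma 1 therefore gives a paper band, after rescaling to width $1$.

### 2.3 Counting the twists

Choose a point in the interior of each crease, and join consecutive points by segments in the faces. This gives a curve $\gamma$ isotopic in $M$ to the centerline.

Take the points on $U_0|U_-$ and $U_+|U_0$ at $x=-0.7$ and $x=0.7$. The creases from $U_-|V_1$ up to the diagonal cover $-0.6\le x\le-0.4$, and the later ones cover $0.4\le x\le0.6$. We can therefore arrange that $\varphi(\gamma)$ consists of a *forward path*, on which $x$ increases strictly, and one *return edge* in $U_0$. We also arrange that no interior vertex of the forward path lies on the return edge.

In the embedding $(\varphi,\zeta)$, the function $x$ has only one local maximum on $\gamma$. So $\gamma$ is unknotted.

Up to sign, the number of half-twists is the linking number of $\gamma$ with the whole boundary of a thin neighborhood of $\gamma$ in $M$, oriented parallel to $\gamma$. We compute it as half the signed number of crossings in the projection $\varphi$.

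At a vertex or double point of $\varphi(\gamma)$, let $\epsilon=\operatorname{sign}\det(d_{\rm upper},d_{\rm lower})$, where the two vectors are the directions of the two edges. A double point gives four crossings of sign $\epsilon$, so it contributes $2\epsilon$. Near a vertex, the two boundary strands are copies of the V-shaped curve shifted along the crease. Each crosses $\varphi(\gamma)$ once, with sign $\epsilon$, so a vertex contributes $\epsilon$.

All double points lie on the return edge, which is lowest. Let $D(x)$ be the $y$-coordinate of the forward path minus that of the return edge. At each zero of $D$, including the two end vertices, $\epsilon=\operatorname{sign}D'$. These signs alternate and have weights $1,2,\dots,2,1$. Their total contribution is zero.

At each remaining vertex, $y$ has a local extremum. At a minimum, $\epsilon=-1$ if $\gamma$ passes to a higher face and $\epsilon=+1$ otherwise. At a maximum the signs are reversed. The contributions are therefore:

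| Creases | Contribution |
|---|---|
| between $U_-$ and $V_1$ | $-1$ |
| the $4m$ creases following $V_1,\dots,V_{4m}$ | $0$ (alternating signs) |
| the $2k+1$ creases inside the coil | $-(2k+1)$ |
| between $W_{2k+1}$ and $U_+$ (Möbius band only) | $+1$ |

The Möbius band has $2k+1$ half-twists and the annulus has $2k+2$. This proves (A). ∎

## 3. The asymptotic lower bound

From now on, $\Lambda$ means $2\sqrt3$ for annuli and $2+\sqrt3$ for Möbius bands. We consider only bands with $\lambda\le\Lambda$.

**Lemma 2.** If the band has diameter $\Delta\ge1$ in $\mathbb R^3$, then $\lambda\ge2\sqrt{\Delta^2-1}$ for an annulus, and $\lambda\ge\Delta+\sqrt{\Delta^2-1}$ for a Möbius band. In particular, $\Delta\le2$.

*Proof.* Lift two points at distance $\Delta$ to points $(x_0,y)$ and $(x_0+x,y')$ of the strip, with $0\le x\le\lambda$. The second point also has the lift $(x_0+x-\lambda,\pm y')$. The embedding does not increase distances, so
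$$\lambda\ge\sqrt{\Delta^2-(y-y')^2}+\sqrt{\Delta^2-(y\mp y')^2}.$$
For the annulus, use $|y-y'|\le1$. For the Möbius band, use $|y-y'|+|y+y'|\le1$ and the fact that $r\mapsto\sqrt{\Delta^2-r^2}$ is concave and decreasing on $[0,1]$. ∎

### 3.1 Bends and the Gauss integral

We use one classical fact: *every paper band has a continuous partition into straight segments, called bends, which cut across the band and have their endpoints on its boundary.* See [S, §2.1] for Möbius bands and [MS, Lemma 2.1] for annuli.

The preimages of bends in the strip are straight segments. Write the one through $(t,0)$ as $\{(t+ys(t),y):|y|\le\frac12\}$, and write its image as
$$\{c(t)+y\,v(t):|y|\le\tfrac12\}.$$
Then $|v|^2=1+s^2$ and $1\le|v|\le2$. The functions $t\pm s(t)/2$ are increasing and have sum $2t$. It follows that $v$, the endpoints $c\pm v/2$, and $e=v/|v|$ are $2$-Lipschitz. The centerline $c$ is $1$-Lipschitz. Finally, $c(t+\lambda)=c(t)$ and $v(t+\lambda)=\pm v(t)$.

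Let $\chi(t,u)$ be the number $2e(t)\cdot e(u)$ truncated to $[-1,1]$. For $0\le\beta\le\frac14$, define on the torus $T=(\mathbb R/2\lambda\mathbb Z)^2$
$$G(t,u)=G^\beta(t,u)=c(t)-c(u)+(\tfrac12-\beta)\big(v(t)+\chi\,v(u)\big).$$
Thus $G$ is a point of bend $t$ minus a point of bend $u$. Each point is at distance at least $\beta$ from the ends of its bend.

For a nowhere vanishing Lipschitz map $H:K\to\mathbb R^3$ with $K\subset T$, put
$$\Omega(H,K)=\frac1{4\pi}\iint_K\frac{H\cdot(H_t\times H_u)}{|H|^3}\,dt\,du .$$

The map $G$ has no zeros, even if $\chi$ is multiplied by a factor in $[0,1]$. Indeed, distinct bends are disjoint, and $\chi v(u)=v(t)$ when the two bends coincide. So $G$ is homotopic in $\mathbb R^3\setminus0$ to $c(t)+\frac12v(t)-c(u)$.

As a parameter runs over $[0,2\lambda]$, the centerline is traversed twice. The boundary of a Möbius band is traversed once, and a boundary component of an annulus twice. Gauss's linking formula gives in both cases
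$$|\Omega(G,T)|=2n. \tag{1}$$

The next lemma says that bends passing each other at a definite angle contribute a bounded amount, however close they come.

**Lemma 3.** Let $K$ be $T$, or $T$ with the interiors of finitely many disjoint squares removed. Let $\beta,\delta>0$. Suppose that $|G|\ge\delta$ on $\partial K$, and that $|e(t)\times e(u)|\ge\delta/\beta$ at every point of $K$ where $|G|<\delta$. Then $|\Omega(G,K)|\le1500/\delta^2$.

*Proof.* Consider a point of $K$ with $|G|<\delta$. Suppose $G=\alpha e(t)+\alpha'e(u)$ for some scalars $\alpha,\alpha'$. Taking cross products gives $|\alpha|,|\alpha'|<\beta$. Then the two bends intersect, which is impossible because they are not parallel and hence are distinct.

So on $\{|G|<\delta\}$ there is a continuous unit vector $\nu$, perpendicular to both bends, with $\nu\cdot G>0$. Its partial derivatives have norm at most $2\beta/\delta$.

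Put $H=G+(\delta-|G|)\nu$ on this set, and $H=G$ elsewhere. The linear homotopy from $G$ to $H$ has no zeros and is constant on $\partial K$. Hence $\Omega(G,K)=\Omega(H,K)$. Also $|H|^2\ge\delta^2/2$ everywhere.

The partial derivatives of $G$ have norm at most $1+\frac12(2+4\cdot2)=6$. So $H$ is Lipschitz, with partial derivatives of norm at most $6+6+1=13$. Therefore
$$|\Omega(H,K)|\le\frac{4\lambda^2}{4\pi}\cdot\frac{2\cdot13^2}{\delta^2}\le\frac{1500}{\delta^2}.\qquad∎$$

### 3.2 Proof of (B)

Write the diameter as $2-\eta$, with $0\le\eta\le1$. By concavity, $\sqrt{\Delta^2-1}\ge\sqrt3(\Delta-1)$ on $[1,2]$. So Lemma 2 gives
$$\lambda\ge\Lambda-2\sqrt3\,\eta .$$
We may assume $\eta>0$. Take $\beta=\eta/4$ and $\delta=\eta^{3/2}/8$.

Suppose $|G(t,u)|<\delta$, and put $w=v(t)+\chi v(u)$. The points $c(t)-\frac12v(t)$ and $c(u)+\frac12\chi v(u)$ of the band differ by $G-(1-\beta)w$. Hence $(1-\eta/4)|w|\le2-7\eta/8$. This gives $|w|\le2-3\eta/8$, and so $|w|^2\le4-3\eta/4$.

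Put $\kappa=|e(t)\cdot e(u)|$. If $\kappa\ge\frac12$, then $|w|^2\ge2+2\kappa$, so $\kappa\le1-3\eta/8$. This last inequality also holds when $\kappa<\frac12$. Thus
$$|e(t)\times e(u)|\ge\sqrt\eta/2=\delta/\beta .$$
Lemma 3 and (1) give $n\le48000/\eta^3$. So $\eta\le37n^{-1/3}$, and (B) follows. ∎

## 4. The exact lower bound

Suppose (C) is false. Then there is a sequence of bands, all annuli or all Möbius bands, with aspect ratios at most $\Lambda$ and with $n\to\infty$. By (B), the aspect ratios tend to $\Lambda$.

After translating and passing to a subsequence, $c$ and $v$ converge locally uniformly. We suppress the index of the sequence and mark limits by $\infty$. All statements concern sufficiently late terms, and all constants are independent of the term.

Let $E$ be the compact set of $(t,u)\in T_\infty$ at which $v_\infty(t)$ and $v_\infty(u)$ are parallel and $G^0_\infty(t,u)=0$. At such a pair, the two limiting bends lie end to end on a line. The diameter is at most $2$, so both have length exactly $1$.

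**Proposition 4.** Each $(t_0,u_0)\in E$ is isolated in $E$. For every small $\tau>0$, after passing to a subsequence, there are squares $D\subset T$ of side $\tau$, with centers tending to $(t_0,u_0)$, which have the following property. For every small fixed $\beta>0$, the function $|G^\beta|$ is bounded away from zero on $\partial D$, and $\Omega(G^\beta,D)=O(1)$.

*Proof of (C) from Proposition 4.* The set $E$ is finite. Remove disjoint squares about its points, leaving $K\subset T$. By compactness, $|G^0_\infty|+|e_\infty(t)\times e_\infty(u)|$ has a positive lower bound on $K_\infty$. For a small fixed $\beta>0$, the same holds uniformly for $|G^\beta|+|e(t)\times e(u)|$ on $K$. So Lemma 3 applies with a small fixed $\delta$. Adding the contributions of the squares gives $\Omega(G^\beta,T)=O(1)$, contradicting (1). ∎

It remains to prove Proposition 4. In Steps 1 and 2 the constants are absolute. Afterwards they may depend on $\tau$, $\beta$ and the limit.

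### Step 1. The nearby bends form two approximate fans

Consider the bends with $|t-t_0|\le\tau$ and those with $|u-u_0|\le\tau$. For small $\tau$ these two families are disjoint, and $\chi$ is constantly $1$ or constantly $-1$ on their product. Write the bends as $[X(t),P(t)]$ and $[Q(u),Y(u)]$, labeled so that $P_\infty(t_0)=Q_\infty(u_0)$. Then
$$G^\beta=(1-\beta)(P-Q)+\beta(X-Y).$$
On both families $s=O(\tau)$.

Let the maximum of $|X(t)-Y(u)|$ be $2-\eta$, attained at $X^*$ and $Y^*$. Then $\eta\ge0$ and $\eta\to0$. Use Euclidean coordinates $(x,z)\in\mathbb R\times\mathbb C$ in which
$$X^*=(-1+\eta/2,\,0),\qquad Y^*=(1-\eta/2,\,0).$$
We may assume that these coordinate frames converge. Every bend of the two families makes an angle $O(\tau)$ with the $x$-axis.

We claim that the boundary arcs traced by $X$ and $Y$ have length $O(\eta)$.

In the strip, join the lift of $X^*$ in the first family by straight segments to the nearest lifts of $Y^*$ on its left and right. Both segments have length at least $2-\eta$, and their horizontal extents add up to $\lambda\le\Lambda$. A segment along the boundary has horizontal extent at least $2-\eta$. A segment crossing the strip has horizontal extent at least $\sqrt3-O(\eta)$.

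For a Möbius band there is one segment of each kind. For an annulus they are of the same kind, so both cross the strip. In either case both have length $2+O(\eta)$, and each makes an angle $0$ or $30^\circ+O(\eta)$ with the boundary.

Let $X(t)$ be at distance $d$ from $X^*$ along the boundary. One of the two segments reaches bend $t$ after traveling a distance at least $d/2$ through bends of the first family. It meets these bends at angles at least $60^\circ-O(\tau)$. The embedding preserves angles, so along this part the $x$-coordinate of its image grows at rate at most $3/4$. Hence
$$2-\eta\le2+O(\eta)-d/8 .$$
So $d=O(\eta)$. The same argument applies to $Y$, proving the claim.

The $X$-end of bend $t$ has horizontal coordinate $t-s(t)/2$ in the strip. By the claim, $|s(t)|=2|t-t_1|+O(\eta)$ for some $t_1\to t_0$. Likewise $|s(u)|=2|u-u_1|+O(\eta)$ for some $u_1\to u_0$. In the limit, only the bends $t_0$ and $u_0$ of these families have length $1$. So $(t_0,u_0)$ is isolated in $E$.

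From now on we use $2(t-t_1)$ and $2(u-u_1)$ as parameters, and call them $t$ and $u$ again. Put $D=[-\tau,\tau]^2$, and write
$$P(t)=(p(t),a(t)),\qquad Q(u)=(-q(u),b(u)).$$
These curves are now $1$-Lipschitz. Define the scale
$$R=\sqrt\eta+|a(0)|+|b(0)|,$$
which tends to $0$. Since a bend has squared length $1+s^2$,
$$2p+p^2=t^2-|a|^2+O(R^2),\qquad 2q+q^2=u^2-|b|^2+O(R^2). \tag{2}$$
We have $R>0$, since otherwise $P(0)=Q(0)$. The functions
$$w(t)=|t|-|a(t)|,\qquad \tilde w(u)=|u|-|b(u)|$$
are at least $-R$, and they are nondecreasing as the parameter moves away from $0$.

### Step 2. Where the lines of two bends can meet

Bends $t$ and $u$ lie on the graphs of affine functions $f_t,g_u:\mathbb R\to\mathbb C$. Let $I(t,u)$ be the closed interval with endpoints $p$ and $-q$. For $x\in I(t,u)$, Step 1 gives
$$f_t(x)=(1+O(\tau))\,a+O(R^2),\qquad g_u(x)=(1+O(\tau))\,b+O(R^2). \tag{3}$$
The same estimates hold for $\partial_xf_t$ and $-\partial_xg_u$, respectively.

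**Claim.** There are constants $c_1,C_1>0$ such that, if $f_t(x)=g_u(x)$ for some $x\in I(t,u)$, then
$$p+q<0,\qquad |a|,|b|>c_1R,\qquad w(t),\tilde w(u)<C_1R. \tag{4}$$

If $p+q\ge0$, both bends lie over all of $I(t,u)$, so they would intersect. Hence $p+q<0$.

It follows that the $x$-extents of the two bends add up to less than $|X(t)-Y(u)|\le2-\eta$. The $x$-extent of bend $t$ is
$$\sqrt{1+s^2-|a+O(\eta)|^2}\ \ge\ 1+s^2/3-2|a|^2-O(\eta^2),$$
and similarly for bend $u$. Adding these gives $\sqrt\eta+|t|+|u|=O(|a|+|b|)$. Since $|a(0)|\le|a|+|t|$ and $|b(0)|\le|b|+|u|$, we get $R=O(|a|+|b|)$. Now (3) gives $\frac12\le|a/b|\le2$, and the second assertion follows.

Finally, $t^2-|a|^2\ge2|a|w$, and likewise $u^2-|b|^2\ge2|b|\tilde w\ge-2R|b|$. By (2), $p<-q\le O(R|b|)$. Applying (2) again gives $2|a|w\le O(R|b|)$, so $w\le O(R)$. The bound on $\tilde w$ is symmetric. This proves the claim.

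### Step 3. Reduction to a winding number

First consider the limit. There $X\equiv(-1,0)$ and $Y\equiv(1,0)$, and (2) holds with no error term. Also $|a|\le|t|$ and $|b|\le|u|$, so $p,q\ge0$.

Call an end $t=\pm\tau$, and the corresponding side of $D$, *straight* if $|a_\infty(\pm\tau)|=\tau$. In that case $|a_\infty(t)|=|t|$ and $p_\infty=0$ on the whole half-interval leading to that end. Define straightness for $u=\pm\tau$ in the same way. A corner of $D$ is *straight* if both of its sides are.

By (2), we can fix $\mu\in(0,\frac12]$ such that $p_\infty+q_\infty\ge4\mu$ on all sides that are not straight.

On a straight side $t=\pm\tau$, the limit satisfies, for $x\in I=[-q,0]$,
$$|f_t(x)|\ge\tau-\tau q,\qquad |g_u(x)|\le|b|\le\sqrt{u^2-2q}\le\tau-q/\tau .$$
Hence
$$|f_t(x)|>|g_u(x)|\quad\text{except at straight corners.} \tag{5}$$
On a straight side $u=\pm\tau$ the inequality is reversed. At a straight corner, $I=\{0\}$.

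To handle those corners, fix a Lipschitz function $\vartheta:D\to[0,1]$ with $e^{i\vartheta}a_\infty\ne b_\infty$ at each straight corner. Choose it to be supported in the components of $\{|t|,|u|>\tau/2\}$ that contain straight corners. For each band of the sequence, and for the limit, put
$$\Phi(t,u,x)=e^{i\vartheta(t,u)}f_t(x)-g_u(x),\qquad \Phi_0(t,u)=\Phi(t,u,p(t)).$$

Call $(t,u)$ *singular* if $\Phi(t,u,x)=0$ for some $x\in I(t,u)$. There are no singular pairs on $\partial D$. On straight sides this holds uniformly, because it holds in the limit. On the other sides $\vartheta=0$ and $p+q\ge2\mu$, so it follows from (4).

Fix $0<\beta<\mu/2$ and write $G^\beta=(G_1,G_2)\in\mathbb R\times\mathbb C$. Then
$$G_1=(1-\beta)(p+q)-\beta(2+O(\eta)).$$
So $G_1$ is uniformly positive on the sides that are not straight, and uniformly negative on the support of $\vartheta$.

Consider the linear homotopy from $G^\beta$ to $\hat G=(G_1,\Phi_0)$. Where $G_1=0$, we have $\vartheta=0$ and $p+q>0$. There the second component of the homotopy equals $f_t(x)-g_u(x)$ for some $x\in I$, and this is nonzero by (4). Thus the homotopy has no zeros.

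By the preceding remarks, the homotopy is uniformly bounded away from zero on $\partial D$. In particular, so is $G^\beta$. The homotopy is also uniformly Lipschitz, so Stokes' theorem gives
$$\Omega(G^\beta,D)=\Omega(\hat G,D)+O(1).$$

On $\partial D$, the map $\hat G/|\hat G|$ avoids a fixed disc about $(-1,0)\in S^2$. Replace the normalized area form of $S^2$ by a form of total mass one supported in this disc. The difference is exact, so the integral changes by $O(1)$. The new integral is the degree of $\hat G/|\hat G|$ over $(-1,0)$. Every zero of $\Phi_0$ has $G_1<0$, so this degree is, up to sign, the winding number of $\Phi_0$ along $\partial D$.

It remains to show that this winding number is $O(1)$.

### Step 4. Covering the singular pairs by boundedly many rectangles

Let $\Gamma\subset[-\tau,\tau]$ be the union of the interval $\{w\le C_1R\}$ and, for each straight end $\pm\tau$, the closed interval between $\pm\tau/2$ and $\pm\tau$. Define $\tilde\Gamma$ in the same way for $u$. By (4) and the choice of $\vartheta$, every singular pair lies in the interior of $\Gamma\times\tilde\Gamma$ and has $|a|,|b|>c_1R$.

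In this step, primes denote derivatives with respect to $|t|$. Over the set $\Gamma\cap\{|a|\ge c_1R/2\}$ we have
$$\int\max\{0,-(\log|a|)'\}=O(1),\qquad \int|(\arg a)'|=O(1). \tag{6}$$
On the end intervals this is clear, because $|a|\ge\tau/3$ there. On $\{w\le C_1R\}$ we have $\int w'=O(R)$ and $\max\{0,-|a|'\}\le w'$, which gives the first bound. For the second, note that
$$|a|^2\,((\arg a)')^2\le1-(|a|')^2\le2w',\qquad |a|\ge\max\{c_1R/2,\ |t|-C_1R\}.$$
The Cauchy–Schwarz inequality bounds the integral by
$$\Big(2\int w'\Big)^{1/2}\Big(\int|a|^{-2}\Big)^{1/2}=O(R^{1/2})\,O(R^{-1/2}).$$
This proves (6). The same bounds hold for $b$.

Consider the set of *levels* $\mathcal L=\{\rho e^{j\mu}:j=0,1,2,\dots\}$, where $c_1R/2\le\rho\le e^\mu c_1R/2$. Note that $\rho<c_1R$. Average over $\log\rho$, using (6) and the area formula for Lipschitz functions. This gives a $\rho$ with the following two properties, for $a$ and likewise for $b$:

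- The solutions of $|a(t)|\in\mathcal L$ are finite in number, and $|a|'$ exists and is nonzero at each.
- Only $O(1)$ solutions in $\Gamma$ have $|a|'<0$.

On an interval, upward and downward crossings of a level alternate. So each level is attained $O(1)$ times on $\Gamma$. In particular, $\Gamma_0=\Gamma\cap\{|a|\ge\rho\}$ has $O(1)$ components.

Prolong each component in both directions until the first time that $|a|\in\mathcal L$ or $t=\pm\tau$. An endpoint where this already holds is not moved. Call the components of the resulting set *blocks*. On each added interval, $|a|$ stays between two consecutive levels. Therefore:

1. There are $O(1)$ blocks, and $|a|\ge\rho$ on them.
2. Each endpoint of a block is $\pm\tau$ or has $|a|\in\mathcal L$.
3. For each $L\in\mathcal L$, a block splits into $O(1)$ intervals, on each of which either $|a|\ge L$ throughout or $|a|\le L$ throughout.

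Define $\tilde\Gamma_0$ and blocks for $u$ in the same way. Every singular pair is interior to a product $B\times\tilde B$ of blocks. So it suffices to bound the winding number of $\Phi_0$ along the boundary of one such rectangle.

### Step 5. The winding number on one rectangle

For $(t,u)\in B\times\tilde B$ and $x\in I(t,u)$, both $f_t(x)$ and $g_u(x)$ are nonzero, by (3) and property 1. Choose a continuous branch
$$Z(t,u,x)=\log\frac{e^{i\vartheta}f_t(x)}{g_u(x)}.$$
Then $\Phi=g_u(x)(e^Z-1)$. So the winding number of $\Phi_0$ is the sum, over $j\in\mathbb Z$, of the winding numbers of $Z(t,u,p(t))-2\pi ij$ along the boundary of the rectangle.

*Only $O(1)$ values of $j$ contribute.* A contributing value $2\pi ij$ is attained by $Z$ at a singular pair. Singular pairs lie in $O(1)$ products of components of $\Gamma_0$ and $\tilde\Gamma_0$. On each such product, $\operatorname{Im}Z$ has oscillation $O(1)$, by (3) and (6).

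*Each value of $j$ contributes $O(1)$.* The boundary of the rectangle contains no singular pair. So we may move $x$ freely within $I(t,u)$ as we go around it, without changing the winding number.

By (3) and the corresponding estimates for the derivatives,
$$\partial_x\log|f_t|\ge\tfrac12,\qquad \partial_x\log|g_u|\le-\tfrac12 .$$
Hence $\operatorname{Re}Z$ increases with $x$. Let $x^-\le x^+$ be the endpoints of $I$. Since $f_t(p)=a$ and $g_u(-q)=b$,
$$\operatorname{Re}Z(x^+)\ge\log\frac{|a|}{|b|}+\frac{|p+q|}2,\qquad \operatorname{Re}Z(x^-)\le\log\frac{|a|}{|b|}-\frac{|p+q|}2 . \tag{7}$$

Consider a side $t=t^*$ of the rectangle. The sides $u=u^*$ are treated symmetrically. By property 2, there are three cases.

- *$|a(t^*)|=L\in\mathcal L$.* Split $\tilde B$ as in property 3. Use $x^+$ on the intervals where $|b|\le L$, and $x^-$ on those where $|b|\ge L$. By (7), $\operatorname{Re}Z\ge0$ on the former and $\operatorname{Re}Z\le0$ on the latter.
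- *$t^*=\pm\tau$ is not straight.* Choose $L\in\mathcal L$ with $|\log(|a(t^*)|/L)|\le\mu$. Since $p+q\ge2\mu$ on this side, the same choices give the same conclusion.
- *$t^*=\pm\tau$ is straight.* By (5), $\operatorname{Re}Z>0$ outside fixed small neighborhoods of the straight corners. At such a corner, $e^Z$ tends to a unit complex number different from $1$. So on the neighborhood, $Z$ stays in a small disc that misses $2\pi i\mathbb Z$.

Join consecutive arcs by moving $x$ with $(t,u)$ fixed. Along each such join, $\operatorname{Re}Z$ is monotone. The resulting loop consists of $O(1)$ arcs, on each of which $Z-2\pi ij$ is nonzero and stays in a closed half-plane bounded by a line through $0$. Each arc changes the argument by at most $\pi$, so the winding number is $O(1)$.

This proves Proposition 4, and with it (C). ∎

## References

[BS] B. E. Brown and R. E. Schwartz, *The crisscross and the cup: two short 3-twist paper Moebius bands*, arXiv:2310.10000.

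[DP] E. Denne and T. Patterson, *Bounded ribbonlength for knot families and multi-twist Möbius bands*, arXiv:2509.18370.

[H] A. Hennessey, *Constructing many-twist Möbius bands with small aspect ratios*, C. R. Math. 362 (2024), 1837–1845; arXiv:2401.14639.

[HW] B. Halpern and C. Weaver, *Inverting a cylinder through isometric immersions and isometric embeddings*, Trans. Amer. Math. Soc. 230 (1977), 41–70.

[MS] N. Montgomery and R. E. Schwartz, *The optimal twisted paper cylinder*, arXiv:2309.14033.

[S] R. E. Schwartz, *The optimal paper Moebius band*, Ann. of Math. (2) 201 (2025), 291–305; arXiv:2308.12641.
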